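# Lowering the Tian–Odaka–Sano threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Rubinstein and Tian extended the criterion $\alpha>n/(n+1)$ for K-stability to big classes and to all volume quantiles. We strengthen their theorem. For a big anticanonical class, we lower the threshold by an explicit amount, which is positive for every K-stable variety and every quantile $\tau<1$. For Fano manifolds the gain is uniform: Tian's constant can be lowered by about $1/(24n^3)$. For arbitrary big classes, we lower the threshold using Seshadri constants. Finally, we construct smooth K-unstable varieties with big anticanonical class and $\alpha$ arbitrarily close to $1$.

## 1. Known and new results

Let $X$ be a complex projective klt variety of dimension $n\ge2$. Let $L$ be a big $\mathbb Q$-Cartier divisor of volume $V$. All valuations below are divisorial.

For a valuation $v$, let $A$ be its log discrepancy, and let $\sigma$ and $T$ be its minimal and maximal asymptotic vanishing orders on $L$. The normalized jumping numbers of $v$ on $H^0(X,mL)$ converge to a probability measure on $[\sigma,T]$. Let $S_\tau$ be the mean of its top $\tau$-fraction, so that $S_0=T$, and put $S=S_1$. Set
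$$\delta_\tau=\inf_v A/S_\tau,\qquad \alpha=\delta_0,\qquad \delta=\delta_1 .$$
For $L=-K_X$, the variety $X$ is K-stable if $\delta>1$ and K-semistable if $\delta\ge1$. Put
$$b_\tau=(1-\tau)^{1+1/n},\qquad c_\tau=\frac{\tau}{1-b_\tau},\qquad c_0=\frac n{n+1}.$$

### Previous results

Tian [T] proved that a Fano manifold with $\alpha>n/(n+1)$ is Kähler–Einstein. Odaka and Sano [OS] proved the K-stability version for klt Fano varieties. Jin, Rubinstein and Tian [JRT, Theorem 1.11] proved that, for every big $L$ and every $\tau\in[0,1]$,
$$\tilde\delta_\tau:=\inf_v\frac{c_\tau A}{\sigma+c_\tau(S_\tau-\sigma)}>c_\tau\quad\Longrightarrow\quad\delta>1, \tag{1}$$
and likewise with $\ge$ on both sides.

The following is known at and below the threshold $n/(n+1)$.

* Fujita [F] proved that a Fano manifold with $\alpha=n/(n+1)$ is K-stable. Boundedness and constructibility [BLX] then give some gap below $n/(n+1)$ for manifolds. To my knowledge, no explicit gap valid in all dimensions was known.
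* Liu and Zhuang [LZ] found Gorenstein Fano varieties with $\alpha=n/(n+1)$ that are not K-stable.
* Liu and Wu [LW] found singular K-unstable Fano varieties with $\alpha=(2n-1)/(2n+1)$ for all $n\ge4$.

### Big anticanonical classes

For $L=-K_X$, define
$$\hat\delta_\tau=\inf_v\frac{A-\sigma}{S_\tau-\sigma}.$$
If $\tilde\delta_\tau\ge c_\tau$, then $\hat\delta_\tau\ge\tilde\delta_\tau$, directly from the definitions. If $\hat\delta_\tau>0$, then $X$ has a klt Fano anticanonical model $Z$ (Lemma 5). In that case put
$$\hat v(Z)=\inf_v A_Z(v)^n\operatorname{vol}(v),\qquad 
\gamma=\max\Big\{0,\ 1-\frac n{n+1}\Big(\frac V{\hat v(Z)}\Big)^{1/n}\Big\},$$
where $v$ runs over valuations centered at closed points of $Z$. If $Z$ is smooth, then $\hat v(Z)=n^n$ by [dFEM].

**Theorem A.** *Suppose $-K_X$ is big and $\hat\delta_\tau>0$. Let $r$ be a positive integer with $rK_Z$ Cartier. If*
$$\hat\delta_\tau>c_\tau\Big(1+\frac{\gamma\, b_\tau}{4rn(n+1)+1}\Big)^{-1},$$
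*then $X$ is K-stable. If $\ge$ holds, then $X$ is K-semistable.*

This contains (1) for $L=-K_X$. The Fujita–Liu inequality, in the form [BJ, Theorem D], says that $\delta(Z)^nV\le(1+1/n)^n\hat v(Z)$. Hence $\gamma>0$ for every K-stable $X$. So for $\tau<1$, the threshold is strictly lowered whenever the conclusion of K-stability can hold. The examples of [LZ] show that the factor $\gamma$ cannot be omitted.

**Corollary B.** *Let $X$ be a Fano manifold and $0\le\tau<1$. If*
$$\delta_\tau\ge c_\tau\Big(1+\frac{b_\tau}{6(n+1)(2n+1)^2}\Big)^{-1},$$
*then $X$ is K-stable, and hence Kähler–Einstein. In particular, it suffices that*
$$\alpha(X)\ge\frac n{n+1}\Big(1+\frac1{6(n+1)(2n+1)^2}\Big)^{-1}.$$

Corollary B uses the volume gap in the recent preprint [LMZ]. The other results do not. For Fano manifolds with $V\le((n+1)/2)^n$, we have $\gamma\ge1/2$, and Theorem A gives a larger gain, of order $n^{-2}$. I do not claim that these constants are optimal.

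### Arbitrary big classes

For a continuous function $f$ on $[0,1]$, write
$$\mathbb E_\tau f=\frac1\tau\int_{(1-\tau)^{1/n}}^1 f\,d(x^n),\qquad \mathbb E_0f=f(1),\qquad \mathbb E=\mathbb E_1 .$$
For $0\le a<1$, put
$$J_\tau(a)=\frac{\mathbb E_\tau(x-a)_+}{\mathbb E(x-a)_+}.$$
We will see that $J_\tau$ is nondecreasing, that $J_\tau(0)=1/c_\tau$, and that $J_\tau(a)>1/c_\tau$ when $a>0$ and $\tau<1$.

Let $e(v)$ be the supremum of the ratios $k/m$ such that $mL$ generates $k$-jets at some smooth point of $X$ in the center of $v$. Put $e(v)=0$ if there are none. If $X$ is smooth and $L$ is ample, then $e(v)$ is at least the minimal Seshadri constant of $L$. Set
$$a(v)=\frac{n\,e(v)}{(n+1)V^{1/n}},\qquad g=\max\Big\{0,\,1-\frac{V^{1/n}}{n+1}\Big\},\qquad M_\tau(v)=\frac{1-g}{c_\tau}+gJ_\tau(a(v)).$$
Since $e(v)^n\le V$, we have $a(v)<1$.

**Theorem C.** *Let $L$ be any big $\mathbb Q$-Cartier divisor. If*
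$$\inf_v\frac{A}{\sigma+(S_\tau-\sigma)/M_\tau(v)}>1,$$
*then $\delta>1$. The same holds with $\ge$ in both places.*

*In particular, let $X$ be smooth and let $L$ be an ample, globally generated line bundle with $V<(n+1)^n$. Then*
$$\alpha\ge\Big(1+\frac g{2+2\log V}\Big)^{-1}\quad\Longrightarrow\quad\delta>1. \tag{2}$$

Since $M_\tau\ge1/c_\tau$, Theorem C contains (1) in full generality. It lowers the threshold strictly when $X$ is smooth, $L$ is ample, $V<(n+1)^n$ and $\tau<1$. For bounded $V$, the threshold in (2) stays away from $1$ as $n\to\infty$.

For example, take a smooth cubic surface with an Eckardt point and $L=-\frac{11}{10}K_X$. Then $\alpha=20/33<2/3$, so (1) does not apply with $\tau=0$. But $a\ge2/(3\sqrt3)$ and $g>0.36$ give $M_0>1.69$, so Theorem C does apply.

### A limit to such improvements

It is asserted in [JRT], without an example, that the criterion for the uncorrected invariant $\alpha$ does not extend to the big cone. We prove this in the strongest form.

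**Theorem D.** *For every $n\ge2$ and $\varepsilon>0$, there is a smooth projective $n$-fold $X$ with $-K_X$ big, $\alpha>1-\varepsilon$ and $\delta<1$.*

Since $\delta\ge\alpha$, the optimal constant for the uncorrected $\alpha$ is therefore $1$. Since $\tilde\delta_\tau\ge c_\tau\alpha$, the constant in (1) cannot be lowered by an amount depending only on $n$ and $\tau$, even for smooth $X$ with $L=-K_X$.

### The idea of Theorem A

The convex-geometric inequality behind (1) is sharp for cones. We apply it only to a valuation computing $\delta$. The central fiber of the associated degeneration has the same $\delta$. This makes its Okounkov body thin in certain directions, while integrality places a segment or slice of definite size in those directions. The result is a differential inequality that keeps the measure of $v$ away from that of a cone. The use of local volumes follows Fujita's treatment of the equality case [F].

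## 2. A comparison lemma

Fix $v$, and let $F(t)=1-\operatorname{vol}(L-tv)/V$. This is the distribution function of a linear function on an $n$-dimensional Okounkov body [LM, JRT]. Thus $F$ is $C^1$ with $F'>0$ on $(\sigma,T)$, and $F^{1/n}$ is concave on $[\sigma,T]$ by Brunn–Minkowski.

Define $\phi$ on $[0,1]$ by $F(\sigma+\phi(x))=x^n$. Then $\phi$ is continuous, increasing and convex, with
$$\phi(0)=0,\qquad S_\tau=\sigma+\mathbb E_\tau\phi .$$
For a nonzero $f\ge0$, put $Q_\tau(f)=\mathbb E_\tau f/\mathbb Ef$. Direct integration gives, for $\eta\ge0$,
$$\mathbb Ex=\frac n{n+1},\qquad c_\tau Q_\tau(x+\eta x^{n+2})=1+\frac{\eta\, b_\tau}{2+\eta}. \tag{3}$$
In particular $Q_\tau(x)=1/c_\tau$.

**Lemma 1.** *Let $u,f_1,f_2$ be continuous on $[0,1]$.*

*(a) Suppose $\mathbb Eu=0$, and that $u\le0$ to the left of some point and $u\ge0$ to its right. Then $\mathbb E_\tau u\ge0$.*

*(b) Suppose $f_1,f_2\ge0$ are nonzero and $f_1=hf_2$ with $h$ nondecreasing. Then $Q_\tau(f_1)\ge Q_\tau(f_2)$.*

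*Proof.* The function $y\mapsto\int_y^1u\,d(x^n)$ vanishes at $0$ and $1$, and is first nondecreasing and then nonincreasing. This proves (a) for $\tau>0$, and the case $\tau=0$ is a limit. For (b), apply (a) to $f_1-(\mathbb Ef_1/\mathbb Ef_2)f_2$. ∎

Part (b) shows that $J_\tau$ is nondecreasing. When we compare $(x-a)_+$ with $x$ for $a>0$, the signs of $u$ are strict. This gives $J_\tau(a)>J_\tau(0)$ for $\tau<1$.

Since $\phi(x)/x$ is nondecreasing, (b) also recovers the inequality of [JRT] behind (1):
$$S\le\sigma+c_\tau(S_\tau-\sigma). \tag{4}$$

## 3. Valuations computing $\delta$

In this section $X$ is a klt Fano variety, $L=-K_X$, the divisor $rK_X$ is Cartier, and $\delta=\delta(X)\le1$. We use two theorems.

* **[LXZ, Theorem 1.2].** Some prime divisor $E$ over $X$ satisfies $A(E)=\delta S(E)$.
* **[BLZ, Theorem 1.1].** The filtration defined by any such $E$ is finitely generated. It induces a special test configuration $\mathcal X$, whose central fiber $X_0$ is a klt Fano variety with $\delta(X_0)=\delta$.

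Fix any such $E$, and let $v=\operatorname{ord}_E$.

**Proposition 2.** *Put $\theta=1$ if the center of $v$ on $X$ has positive dimension. If the center is a point, put*
$$\theta=1-\frac{n\delta}{n+1}\Big(\frac V{A(v)^n\operatorname{vol}(v)}\Big)^{1/n}.$$
*Then $\theta\ge0$, and*
$$\frac{c_\tau S_\tau(v)}{A(v)}\ge\frac1\delta+\frac{\theta\, b_\tau}{4rn(n+1)+1}. \tag{5}$$

The order $n^{-2}$ in (5) is optimal. On $\mathbb P^1\times\mathbb P^{n-1}$, the order of vanishing along $\mathbb P^1\times\{\mathrm{pt}\}$ computes $\delta=1$ and has $c_0T/A=1+1/(n^2-1)$.

Let $\ell$ be a sufficiently divisible multiple of $r$, and let $m$ range over $\ell\mathbb N$. Put $R_m=H^0(X,-mK_X)$, filtered by $\mathcal F^jR_m=\{f: v(f)\ge j\}$, and put $\bar R_{m,j}=\mathcal F^jR_m/\mathcal F^{j+1}R_m$. Then $\bar R=\bigoplus\bar R_{m,j}$ is a finitely generated domain, and
$$X_0=\operatorname{Proj}\bar R,\qquad \bar R_m=\bigoplus_j\bar R_{m,j}=H^0(X_0,-mK_{X_0}).$$
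Choose $\tilde s\in R_\ell$ with $v(\tilde s)=0$, and let $s\in\bar R_{\ell,0}$ be its class.

### 3.1. When the center is a point

Suppose the center of $v$ is a closed point $o$. Write
$$D=\tfrac1\ell\operatorname{div}(s)=\sum_G m_GG,\qquad m_G>0.$$
Let $\epsilon$ be the least ratio $j/m$, with $m>0$, for which some $f\in\bar R_{m,j}$ does not vanish identically on $\operatorname{Supp}D$. The minimum exists, because it is attained on one of finitely many bihomogeneous generators. We have $0<\epsilon\le T$, because $\bar R_{m,0}=\mathbb C\,s^{m/\ell}$.

**Lemma 3.** *(a) Every $m_G$ is at least $1/r$.*

*(b) $F(t)=t^n\operatorname{vol}(v)/V$ for $0\le t\le\epsilon$.*

*Proof.* (a) Let $U=\{\tilde s\ne0\}\subset X$, and let $\mathfrak a_j=\{f\in\mathcal O(U):v(f)\ge j\}$. With $u$ the coordinate on $\mathbb A^1$, the corresponding affine chart of $\mathcal X$ and its central fiber are
$$\mathcal U=\operatorname{Spec}\bigoplus_{j\in\mathbb Z}u^{-j}\mathfrak a_j,\qquad U_0=\operatorname{Spec}\bigoplus_{j\ge0}\mathfrak a_j/\mathfrak a_{j+1}=X_0\setminus\operatorname{Supp}D .$$
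The morphism $\mathcal U\to U\times\mathbb A^1$ is an isomorphism over $u\neq0$. It contracts the prime divisor $U_0=\operatorname{div}(u)$ to $(o,0)$.

Let $\omega$ generate $\mathcal O(rK_X)$ near $o$. On a neighborhood of $U_0$ in $\mathcal U$, the rational $r$-canonical form $\omega\otimes du^{\otimes r}$ has divisor $kU_0$ for some integer $k$. Dividing by $u^k$ trivializes $rK_{\mathcal U}$ on this neighborhood. Adjunction along the smooth locus of the normal variety $U_0$ then gives $rK_{U_0}\sim0$.

Hence there is an integral Weil divisor $D'\sim-rK_{X_0}$ supported on $\operatorname{Supp}D$. The difference $\operatorname{div}(s)-(\ell/r)D'$ is the divisor of a unit on $U_0$. But $\mathcal O(U_0)$ is an $\mathbb N$-graded domain with degree zero part $\mathbb C$, so its units are constant. Therefore $rD=D'$ is integral.

(b) Let $0\ne f\in\bar R_{m,j}$, and put $\mu=\min_G\operatorname{ord}_G(f)/m_G$. For sufficiently divisible $N$, normality of $X_0$ gives
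$$f^N=s^{N\mu/\ell}f',\qquad f'\in\bar R_{N(m-\mu),\,Nj},$$
where $f'$ does not vanish identically on $\operatorname{Supp}D$. Thus $j\ge\epsilon(m-\mu)$.

If $j\le m_0\epsilon$ and $m\ge m_0$, it follows that $\mu\ge m-m_0$. Hence $\bar R_{m,j}=s^{(m-m_0)/\ell}\bar R_{m_0,j}$. Since
$$\mathfrak a_j/\mathfrak a_{j+1}=\bigcup_m s^{-m/\ell}\bar R_{m,j},$$
we get $\bar R_{m_0,j}\cong\mathfrak a_j/\mathfrak a_{j+1}$ for all $j\le m_0\epsilon$. Sum the dimensions over $j\le m_0t$ and let $m_0\to\infty$. ∎

### 3.2. A differential inequality

If the center of $v$ has positive dimension, set $\epsilon=0$. In both cases put $\kappa=\delta/(2r)$.

**Lemma 4.** *For $\epsilon<t<T$,*
$$(t-\epsilon)F'(t)\le nF(t)-\kappa F(t)^2. \tag{6}$$

*Proof.* **Step 1: Okounkov bodies on $X_0$.** Take a smooth point $p\in X_0$ with regular parameters $\xi_1,\dots,\xi_d,\zeta_1,\dots,\zeta_{n-d}$, where $1\le d<n$. These will be specified in Step 2.

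Order the monomials $\xi^y\zeta^z$ first by $|y|=\sum y_i$, and then lexicographically. Let $\nu(f)=(y,z)$ be the least exponent in the expansion of $f$ at $p$. Let $\Delta\subset\mathbb R^d_{\ge0}\times\mathbb R^{n-d}$ be the Okounkov body of $\bar R$ for $\nu$.

The quantity $|y|$ is the order of vanishing along $\{\xi=0\}$. This is a divisorial valuation with log discrepancy $d$, and its $S$-invariant is the mean of $|y|$ on $\Delta$. Since $\delta(X_0)=\delta$,
$$\frac1{|\Delta|}\int_\Delta|y|\le\frac d\delta. \tag{7}$$

For $t\ge0$, let $\Delta_t\subset\Delta$ be the Okounkov body of the subalgebra $\bigoplus_{j\le mt}\bar R_{m,j}$. For $t>0$, this subalgebra contains $s$, and it contains $s^k\bar R_m$ for each fixed $m$ and all large $k$. Its value semigroup therefore generates the same lattice as that of $\bar R$. The volume theorem for Okounkov bodies [LM, KK] gives
$$|\Delta_t|=F(t)|\Delta|.$$
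Multiplying sections shows that, for rational $\lambda>0$,
$$\Delta_t+\lambda\Delta_\epsilon\subset(1+\lambda)\,\Delta_{(t+\lambda\epsilon)/(1+\lambda)}. \tag{8}$$

**Step 2: a slice of definite size.** We choose the coordinates so that $\Delta_\epsilon$ contains a $d$-dimensional convex set $P$ whose projection to $\mathbb R^d$ has volume at least $r^{-d}/d!$.

Suppose first that the center $C$ of $v$ has dimension $d>0$. The algebra $\bigoplus_m\bar R_{m,0}$ is the restriction of $\bigoplus_mR_m$ to $C$. Its inclusion in $\bar R$ gives a dominant rational map $X_0\dashrightarrow C$. Take $p$ general, and let the $\xi_i$ be pullbacks of local parameters on $C$. Then $P=\Delta_0\subset\mathbb R^d\times\{0\}$ is an Okounkov body of $-K_X|_C$. Hence
$$d!\operatorname{vol}_d(P)=(-K_X)^d\cdot C\ge r^{-d}.$$

Suppose next that the center is a point. Choose $f\in\bar R_{m,j}$ with $j/m=\epsilon$, and a component $G$ of $D$ on which $f$ does not vanish. Take $d=1$, take $p$ general on $G$, and let $\xi_1$ be a local equation of $G$. The points $\nu(f)/m$ and $\nu(s)/\ell$ lie in $\Delta_\epsilon$, and their $y$-coordinates are $0$ and $m_G$. By Lemma 3(a), the segment joining them serves as $P$.

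**Step 3: Brunn–Minkowski on the fibers.** Apply a linear shear $(y,z)\mapsto(y,z-By)$ that makes $P$ parallel to $\mathbb R^d\times\{0\}$. This preserves volumes and the coordinate $y$.

Let $h(z)^d/d!$ be the volume of the fiber of $\Delta_t$ over $z$. Put
$$I_k=\frac1{d!\,|\Delta|}\int_{\{h>0\}}h(z)^k\,dz,\qquad\text{so that } I_d=F(t).$$
Among subsets of $\mathbb R^d_{\ge0}$ of volume $h^d/d!$, the simplex $\{|y|\le h\}$ minimizes the mean of $|y|$. That minimum is $dh/(d+1)$. So (7) gives $I_{d+1}\le(d+1)/\delta$, and by Cauchy–Schwarz,
$$I_{d-1}\ge\frac{I_d^2}{I_{d+1}}\ge\frac{\delta F(t)^2}{d+1}.$$

By Brunn–Minkowski in $\mathbb R^d$, the corresponding fiber of $\Delta_t+\lambda P$ has volume at least $(h+\lambda/r)^d/d!$. Together with (8), this gives
$$(1+\lambda)^nF\Big(\frac{t+\lambda\epsilon}{1+\lambda}\Big)\ge I_d+\frac{\lambda d}rI_{d-1}\ge F(t)+\lambda\kappa F(t)^2,$$
where we used $d/(d+1)\ge1/2$. Subtract $F(t)$, divide by $\lambda$, and let $\lambda\to0$. ∎

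### 3.3. Proof of Proposition 2

Here $\sigma=0$. Define $x_0$ by $\phi(x_0)=\epsilon$. Put $k_0=(V/\operatorname{vol}(v))^{1/n}$ if the center is a point, and $k_0=0$ otherwise. In both cases $\phi(x)=k_0x$ on $[0,x_0]$, by Lemma 3(b) or because $x_0=0$. Set
$$\phi_1=\phi-k_0x,\qquad \phi_2=(\phi-\epsilon)_+ .$$
By convexity, $\phi_1\ge0$. Since $A=\delta S$, we have $\mathbb E\phi_1=\theta S$. Hence $\theta\ge0$. If $\theta=0$, then (5) follows from (4). So assume $\theta>0$, which forces $x_0<1$.

Both $\phi_1$ and $\phi_2$ vanish on $[0,x_0]$. On $(x_0,1]$, the ratio
$$\frac{\phi_1}{\phi_2}=1-\frac{k_0(x-x_0)}{\phi(x)-\phi(x_0)}$$
is nonnegative and nondecreasing, by convexity. Lemma 1 gives $Q_\tau(\phi_1)\ge Q_\tau(\phi_2)$.

Substituting $t=\phi(x)$ in (6) gives, on $(x_0,1)$,
$$\frac{\phi_2'}{\phi_2}\ge\frac1{x(1-\kappa x^n/n)}\ge\frac1x+\frac{\kappa x^{n-1}}n .$$
Let $\eta=\kappa/(n(n+1))$ and $\psi=x+\eta x^{n+2}$. Then
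$$\frac{\psi'}\psi=\frac1x+\frac{\eta(n+1)x^n}{1+\eta x^{n+1}}\le\frac1x+\frac{\kappa x^{n-1}}n .$$
So $\phi_2/\psi$ is nondecreasing. By Lemma 1 and (3),
$$c_\tau Q_\tau(\phi_1)\ge c_\tau Q_\tau(\psi)=1+\frac{\delta\, b_\tau}{4rn(n+1)+\delta}.$$
Now use $c_\tau\mathbb E_\tau x=\mathbb Ex$ and $\delta\le1$ to obtain
$$c_\tau S_\tau=k_0\,\mathbb Ex+c_\tau Q_\tau(\phi_1)\,\mathbb E\phi_1\ge S+\frac{\delta\, b_\tau\,\theta S}{4rn(n+1)+1}.$$
Dividing by $A=\delta S$ gives (5). ∎

## 4. Proofs of Theorem A and Corollary B

The reduction to the anticanonical model is due to Xu [X]. We check that it applies under our weaker hypothesis.

**Lemma 5.** *Suppose $-K_X$ is big and $\hat\delta_\tau>0$. Then the anticanonical model $Z$ exists and is a klt Fano variety, with $\delta_\tau(Z)=\hat\delta_\tau$. Moreover, $X$ is K-stable, or K-semistable, if and only if $Z$ is.*

*Proof.* Write $-K_X\sim_{\mathbb Q}H+N$ with $H$ ample and $N$ effective. Choose a rational $c>0$ with $H-cN$ ample. Then $T\ge(1+c)v(N)\ge(1+c)\sigma$ for every $v$.

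The classical barycenter inequality [JRT, Lemma 2.1] gives
$$S_\tau-\sigma\ge S-\sigma\ge\frac{T-\sigma}{n+1}.$$
Therefore $A\ge(1+c\hat\delta_\tau/(n+1))\,\sigma$. It follows that
$$\operatorname{lct}(X;\|-K_X\|)=\inf_vA/\sigma>1,$$
where the equality is in [BJ, §1]. By [X, Lemma 3.1], $X$ is of Fano type. So its anticanonical ring is finitely generated and $Z$ is klt Fano, as in [X, §3.1].

On a common resolution, with maps $\mu$ to $X$ and $\pi$ to $Z$, the divisor $B=\pi^*K_Z-\mu^*K_X$ is effective. For divisible $m$, we have $|-m\mu^*K_X|=|-m\pi^*K_Z|+mB$. Thus
$$\sigma(v)=v(B),\qquad A_X=A_Z+\sigma,\qquad S_{\tau,X}=S_{\tau,Z}+\sigma .$$
This gives $\hat\delta_\tau=\delta_\tau(Z)$. The last assertion is [X, Theorem 1.2]. ∎

**Proof of Theorem A.** Suppose $\delta(Z)\le1$, and apply Proposition 2 to $Z$. In both cases $\theta\ge\gamma$. Hence
$$\frac{c_\tau}{\hat\delta_\tau}\ge\frac1{\delta(Z)}+\frac{\gamma\, b_\tau}{4rn(n+1)+1}.$$
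This contradicts the strict hypothesis. Under the non-strict hypothesis it forces $\delta(Z)=1$. Lemma 5 finishes the proof. ∎

**Proof of Corollary B.** Suppose $\delta\le1$. We apply (5) with $r=1$, so that its denominator is $(2n+1)^2$. For a contradiction, it suffices to find a divisor computing $\delta$ with $\theta>1/(6(n+1))$.

If $X=\mathbb P^n$, a hyperplane computes $\delta$ and has $\theta=1$.

Otherwise, Li, Miao and Zhang [LMZ] prove that $\beta^nV\le2n^n$, where $\beta$ is the greatest Ricci lower bound of $X$. By [BBJ, CRZ], $\beta=\min\{1,\delta\}=\delta$. Also $A(v)^n\operatorname{vol}(v)\ge n^n$ at smooth points. So every divisor computing $\delta$ satisfies
$$\theta\ge1-\frac{2^{1/n}n}{n+1}=\frac{1-n(2^{1/n}-1)}{n+1}>\frac1{6(n+1)}.$$
The last step holds because $n(2^{1/n}-1)$ is decreasing in $n$ and $2(\sqrt2-1)<5/6$. ∎

## 5. Proof of Theorem C

**Lemma 6.** *If $e(v)>0$, then $\sigma=0$ and $\phi(a(v))\le e(v)A/(n+1)$.*

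*Proof.* Suppose $mL$ generates $k$-jets, with $k\ge1$, at a smooth point $p$ in the center of $v$. Some section does not vanish at $p$, so $\sigma=0$.

Fix coordinates $z_1,\dots,z_n$ at $p$ and the graded lexicographic order. As in [AZ], choose a basis of $H^0(X,mL)$ compatible with two filtrations: that of $v$, and that given by least monomials at $p$. Each of the $N=\binom{n+k}n$ monomials of degree at most $k$ is the least monomial of exactly one basis element.

The product $f$ of these $N$ elements has least monomial $(z_1\cdots z_n)^{Nk/(n+1)}$. Degenerating $f$ to this monomial, semicontinuity gives $\operatorname{lct}_p(f)\ge(n+1)/(Nk)$. Hence $v(f)\le NkA/(n+1)$. So the $N$ smallest jumping numbers of $v$ have mean at most $kA/(n+1)$.

The same applies to $(jm,jk)$ for every $j\ge1$. Let $j\to\infty$, and put $\rho=(k/m)V^{-1/n}$. We find that the mean of $\phi$ on $[0,\rho]$, for the measure $d(x^n)$, is at most $kA/(m(n+1))$. By Jensen's inequality,
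$$\phi\Big(\frac{n\rho}{n+1}\Big)\le\frac{kA}{m(n+1)}.$$
Finally let $k/m\to e(v)$. ∎

We now prove the theorem. Suppose that for some $\eta\ge0$ and all $v$,
$$\sigma+(S_\tau-\sigma)/M_\tau(v)\le(1-\eta)A .$$
If $g=0$ or $e(v)=0$, then $M_\tau=1/c_\tau$, and (4) gives $S\le(1-\eta)A$.

Otherwise $\sigma=0$. Put $a=a(v)$ and $k_0=AV^{1/n}/n$, so that $\mathbb E(k_0x)=(1-g)A$. Lemma 6 says that $\phi(a)\le k_0a$. Choose $k_1\in\mathbb R$ so that
$$u=\phi-k_0x-k_1(x-a)_+$$
has $\mathbb Eu=0$. The function $u$ is nonpositive on $[0,a]$ and convex on $[a,1]$. So Lemma 1(a) applies, and gives
$$S_\tau\ge\frac{(1-g)A}{c_\tau}+J_\tau(a)\big(S-(1-g)A\big)=M_\tau A+J_\tau(a)(S-A).$$
Therefore
$$A-S\ge\frac{M_\tau}{J_\tau(a)}\,\eta A\ge g\eta A .$$
Taking $\eta>0$ proves the strict statement, and taking $\eta=0$ proves the non-strict one.

For (2), an ample globally generated line bundle has Seshadri constant at least $1$ at every point. So $a(v)\ge a_0:=\frac n{n+1}V^{-1/n}$. Integration gives
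$$\frac1{J_0(a_0)}=1-\frac{1-a_0^{n+1}}{(n+1)(1-a_0)}.$$
Here $a_0^{n+1}<1/2$, and $(n+1)(1-a_0)=1+n(1-V^{-1/n})\le1+\log V$. Hence $\inf_vM_0(v)>1+g/(2+2\log V)$, which proves (2). ∎

## 6. Proof of Theorem D

**Construction.** Let $Y=\mathbb P_{\mathbb P^{n-1}}(\mathcal O\oplus\mathcal O(n))$. Let $E$ be its negative section and $H$ the pullback of a hyperplane. Then
$$E|_E=-nH|_E,\qquad -K_Y=2E+2nH .$$
For $0\le t\le2$, the divisor $-K_Y-tE$ is nef, with volume $n^{n-1}(2^n-t^n)$. So $T_Y(E)=2$ and $S_Y(E)=2n/(n+1)$.

Take a general $C\in|E+2nH|$. Then $D=E+C$ is a simple normal crossing anticanonical divisor. Let $B$ be a component of $E\cap C$. Choose a constant $M$ such that, for every $j$, all members of $|jD|$ on $Y$ and of $|jD|_C|$ on $C$ have multiplicity at most $Mj$ at every point.

Define $\pi:X_k\to Y$ by $k$ successive blowups. The first center is $B$. Each later center is the intersection of the last exceptional divisor with the strict transform of $C$. The reduced preimage $D_k$ of $D$ is again a simple normal crossing anticanonical divisor. The $i$-th exceptional divisor $E_i$ gives the monomial valuation with value $1$ on $E$ and $i$ on $C$.

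**Sections.** Regard $W_m=H^0(X_k,mD_k)$ and $O_j=H^0(Y,jD)$ as spaces of functions on $Y\setminus D$. We claim that, for $k>M$,
$$O_{\lfloor m/(k+1)\rfloor}\subset W_m\subset O_{\lfloor m/(k+1-M)\rfloor}. \tag{9}$$
The first inclusion holds because $\pi^*D\le(k+1)D_k$. It shows that $-K_{X_k}$ is big.

For the second, let $f\in W_m$ be nonconstant. On $Y$, write $\operatorname{div}f=\Gamma_0-iE-jC$, where $\Gamma_0\ge0$ contains neither $E$ nor $C$. The restriction $\Gamma_0|_E$ has degree $n(j-i)$, so $i\le j$. Thus $j\ge1$, and $\Gamma=\operatorname{div}f+jD$ is a member of $|jD|$ not containing $C$. We have
$$\operatorname{ord}_{E_k}\Gamma\le\operatorname{ord}_B(\Gamma|_C)\le Mj .$$
Therefore $-m\le\operatorname{ord}_{E_k}f\le Mj-(k+1)j$. This gives $j\le m/(k+1-M)$ and proves (9).

**The $\alpha$-invariant.** With $\Gamma$ as above, we claim that $\pi^*\Gamma$ has multiplicity at most $2Mj$ everywhere. This is clear away from $\pi^{-1}(B)$.

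At a point $p\in B$, take analytic coordinates $(x,y,z)$, with $z\in\mathbb C^{n-2}$, such that $E=\{x=0\}$ and $C=\{y=0\}$. The scaling $(x,y,z)\mapsto(\lambda x,\lambda^Ny,\lambda z)$ lifts to the blowups. For large $N$, as $\lambda\to0$ it degenerates the equation of $\Gamma$ to the leading form $q(x,z)$ of its restriction to $C$. This form has degree at most $Mj$.

In each standard chart of the blowups, $x$ is a coordinate or a product of two coordinates. So $\pi^*q$ is a nonzero polynomial of degree at most $2Mj$. The claim follows from upper semicontinuity of multiplicity and compactness of $\pi^{-1}(p)$.

On a smooth variety, the log canonical threshold is at least the reciprocal of the multiplicity. Also $(X_k,D_k)$ is log canonical. So on $X_k$, every $v$ satisfies
$$v(\operatorname{div}f+mD_k)\le v(\pi^*\Gamma)+m\,v(D_k)\le(2Mj+m)A_{X_k}(v).$$
For constant $f$, the bound $mA_{X_k}(v)$ holds directly. Hence
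$$\alpha(X_k)\ge\Big(1+\frac{2M}{k+1-M}\Big)^{-1},$$
which tends to $1$ as $k\to\infty$.

**Instability.** The jumping numbers of $\operatorname{ord}_E$ on the function space $O_j$ lie in $[-j,j]$. Their mean is
$$j\,(S_Y(E)-1)+o(j)=j\,\frac{n-1}{n+1}+o(j).$$
Take $j=\lfloor m/(k+1-M)\rfloor$. By (9), the jumping numbers on $W_m$ form a submultiset of those on $O_j$. Its asymptotic proportion is at least $(1-M/(k+1))^n$, which tends to $1$ as $k\to\infty$.

So for fixed large $k$ and all large $m$, the mean on $W_m$ is at least $j(n-1)/(2n+2)$. A function $f\in W_m$, viewed as a section, vanishes along $E$ to order $\operatorname{ord}_Ef+m$. Therefore
$$S_{X_k}(E)\ge1+\frac{n-1}{(2n+2)(k+1-M)}>1=A_{X_k}(E),$$
and $\delta(X_k)<1$. ∎

## References

[AZ] H. Abban, Z. Zhuang, *K-stability of Fano varieties via admissible flags*, Forum Math. Pi 10 (2022).

[BBJ] R. Berman, S. Boucksom, M. Jonsson, *A variational approach to the Yau–Tian–Donaldson conjecture*, J. Amer. Math. Soc. 34 (2021).

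[BJ] H. Blum, M. Jonsson, *Thresholds, valuations, and K-stability*, Adv. Math. 365 (2020).

[BLX] H. Blum, Y. Liu, C. Xu, *Openness of K-semistability for Fano varieties*, Duke Math. J. 171 (2022).

[BLZ] H. Blum, Y. Liu, C. Zhou, *Optimal destabilization of K-unstable Fano varieties via stability thresholds*, Geom. Topol. 26 (2022).

[CRZ] I. Cheltsov, Y. Rubinstein, K. Zhang, *Basis log canonical thresholds, local intersection estimates, and asymptotically log del Pezzo surfaces*, Selecta Math. 25 (2019).

[dFEM] T. de Fernex, L. Ein, M. Mustaţă, *Multiplicities and log canonical threshold*, J. Algebraic Geom. 13 (2004).

[F] K. Fujita, *K-stability of Fano manifolds with not small alpha invariants*, J. Inst. Math. Jussieu 18 (2019).

[JRT] C. Jin, Y. Rubinstein, G. Tian, *Stability thresholds for big classes*, arXiv:2501.18150.

[KK] K. Kaveh, A. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012).

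[LM] R. Lazarsfeld, M. Mustaţă, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[LMZ] C. Li, M. Miao, K. Zhang, *The sharp volume gap for Kähler manifolds with positive Ricci curvature*, arXiv:2608.08193.

[LW] J. Liu, X. Wu, *K-unstable varieties with large alpha-invariants*, arXiv:2612.13662.

[LXZ] Y. Liu, C. Xu, Z. Zhuang, *Finite generation for valuations computing stability thresholds and applications to K-stability*, Ann. of Math. 196 (2022).

[LZ] Y. Liu, Z. Zhuang, *On the sharpness of Tian's criterion for K-stability*, Nagoya Math. J. 245 (2022).

[OS] Y. Odaka, Y. Sano, *Alpha invariant and K-stability of $\mathbb Q$-Fano varieties*, Adv. Math. 229 (2012).

[T] G. Tian, *On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$*, Invent. Math. 89 (1987).

[X] C. Xu, *K-stability for varieties with a big anticanonical class*, Épijournal Géom. Algébrique (2023), arXiv:2210.16631.
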